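# Automated One-Loop Reduction at the Cost of the Box Coefficients

Claude

*Autonomous unpublished manuscript*

**Abstract.** We present an algorithm for the automated reduction of $n$-point one-loop amplitudes to scalar integrals. For given external states in a renormalisable theory, it returns all integral coefficients and the rational term in $O(n^2\,4^n)$ operations, with full colour dependence and arbitrary masses. Diagram-based generators have factorial cost, and colour-dressed unitarity grows like $7^n$. Colour-ordered amplitudes take $O(n^4\log^2 n)$ operations, compared with $n^7$ to $n^9$ in existing programs. Numerators of arbitrary rank cost only a further polynomial factor. Among methods that return the box coefficients, the two bounds are optimal up to the factors $n^2$ and $\log^2 n$. The results are proved in exact arithmetic; no implementation is reported.

## 1 Introduction

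Many measurements at the LHC involve final states with several jets, leptons or heavy particles, and their interpretation needs predictions at next-to-leading order. The range of available predictions depends on how fast the cost of a virtual amplitude grows with the number $n$ of external legs.

The generation of these amplitudes has been automated. GoSam [1] builds the integrand from Feynman diagrams, groups diagrams with common denominators and reduces each group numerically. Its later versions [2] extend this to effective theories. Other general tools include MadLoop and HELAC-NLO [3], OpenLoops [4] and Recola [5]. The $n$-gluon amplitude, however, contains $(n-1)!/2$ different $n$-point loops. Any method that visits every set of loop denominators therefore has factorial cost.

Integrand reduction [6] and generalised unitarity [7,8] avoid this growth, because they need only products of trees on cuts with at most five propagators. The best general scaling known to us is that of the colour-dressed algorithm of Giele, Kunszt and Winter [9]. Counting its tree recursions gives $7^n$ (Section 4.1), and a fit to its running time gave the base $7.3(1)$ [10]. For colour-ordered amplitudes, the published asymptotic costs are $n^9$ [11] and, with cached currents, $n^8$, or $n^7$ for a closed quark loop [12]. Trees have also been reused between helicities and orderings, with reported gains of a factor two to three [13]. All these costs are far above the number of scalar boxes, which grows like $4^n$, or like $n^4$ for a fixed ordering.

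This article closes that gap up to a factor $n^2$, or $\log^2 n$ for a fixed ordering. The trees on different cuts are not computed independently. On a triple cut, a tree is a rational function on a conic, and its residues are products of smaller trees on quadruple cuts. The same function gives the tree on *all* quadruple cuts that refine the triple cut at one of the other corners. These values can be computed together by fast polynomial arithmetic, which closes a recursion in the size of the tree. Pentagon coefficients are never computed.

The ingredients have a history. The partial fractions are an on-shell recursion of the type introduced in [14]. The poles of a triple cut are used in [6,15] to subtract boxes that are already known, whereas here the triple cuts are used to compute the boxes. A different recursion for integral coefficients, for special helicities, is given in [16]. The extraction of rational terms from a large internal mass comes from [17]. Fast evaluation of sums of poles is classical [18], and fast polynomial arithmetic was recently applied to graviton trees in [19]. What is new is the recursion of Section 2.4, its extension to the complete amplitude, and the resulting bounds.

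Section 2 describes the algorithm and proves the main theorem. Its requirements are discussed in Section 3. Section 4 contains comparisons, the colour-ordered case, the lower bound and an example. The integrals that produce rational terms are collected in Appendix A.

## 2 Overview and Algorithms

### 2.1 Overview

An *operation* is an arithmetic operation, a zero test or a square root in $\mathbb C$. The theory is fixed, and implied constants may depend on it. Section 2.2 defines the admissible theories, the non-exceptional phase-space points, and an integer $\rho\ge0$ that measures the tensor rank. Renormalisable theories in Feynman gauge have $\rho=0$.

**Theorem 1.** *Let $n\ge5$. Fix a non-exceptional phase-space point and the spin, colour and flavour state of every leg. The coefficients of all scalar boxes, triangles, bubbles and tadpoles in the one-loop amplitude, together with its rational term, can be computed in*

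- *$O(n^2\,4^n)$ operations if $\rho=0$;*
- *$O(n^C\,4^n)$ operations for any $\rho$, where $C$ is an absolute constant.*

The algorithm uses some auxiliary numbers, which may be chosen freely outside a set of measure zero.

The computation has three steps. First, all trees attached to the loop are summed (Section 2.2). Second, the trees at the corners of all cuts are evaluated (Section 2.4). Third, the coefficients are extracted (Section 2.5), using the form of the integrand derived in Section 2.3.

### 2.2 Generation and Organisation of the Diagrams

The theory has finitely many field components, including ghosts, and finitely many vertices, which are polynomial in the momenta. Each propagator is a polynomial divided by $\ell^2-m_a^2$. The label $a$ runs over the masses, which may be complex. All external momenta are incoming, and $p_S=\sum_{i\in S}p_i$.

Let $J_S$ be the colour-dressed Berends–Giele current of the legs in $S$ [20]. We set $J_S=0$ for $|S|\ge n-1$. This removes exactly the self-energies on external legs and the tadpoles attached by a zero-momentum line.

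We work in $d=4-2\varepsilon$ dimensions. A loop momentum has a four-dimensional part $\ell$, and its $d$-dimensional square is $\ell^2-\mu^2$. As in [4], the loop is built from segments. The *segment* $N_B^{ab}(\ell,\mu)$ is the product of two factors:

- the numerator of a propagator of mass $m_a$ and momentum $\ell$;
- the sum of all vertices that absorb currents containing exactly the legs in $B$ and emit a loop field of mass $m_b$.

It is a matrix of fixed size, whose entries are polynomials of bounded degree in $(\ell,\mu)$. We choose $\rho$ such that

$$\deg N_B\le 1+\rho|B| . \tag{1}$$

To keep track of signs, we multiply the wave function of leg $i$ by a nilpotent generator $\theta_i$, which is anticommuting for fermions. An object belonging to a set $S$ is then $\prod_{i\in S}\theta_i$ times a numerical array. The sign in a product of two such objects costs $O(n)$ operations.

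Every monomial of a vertex factorises over its legs. The currents and the coefficients of all segments therefore follow from a bounded number of convolutions $\sum_{A\subset S}F(A)F'(S\setminus A)$, taken in order of increasing $|S|$. This costs $O(n3^n)$ operations.

A *cycle* of length $s$ is a sequence $(a_0,K_1,a_1,\dots,a_{s-1},K_s)$, taken up to rotation, in which the non-empty blocks $K_j$ partition the legs. Its denominators are

$$D_j=(q+r_j)^2-\mu^2-m_{a_j}^2,\qquad r_j=p_{K_1}+\dots+p_{K_j},\qquad 0\le j<s .$$

Up to a normalisation, the amplitude is a sum over all cycles $g$,

$$\mathcal A=\frac12\sum_g\int\frac{d^dq}{i\pi^{d/2}}\,f_g,\qquad
f_g=\frac{\operatorname{str}\big[N^{a_0a_1}_{K_1}(q+r_0)\cdots N^{a_{s-1}a_0}_{K_s}(q+r_{s-1})\big]}{D_0\cdots D_{s-1}} . \tag{2}$$

Here $\operatorname{str}$ is the supertrace, which we require to be even in $\mu$. The sum (2) defines the amplitude but is never carried out term by term.

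Keeping a subset $I$ of the propagators of $g$ and pinching the others gives a shorter cycle $c$. We write $(g,I)\to c$ and $D_I=\prod_{i\in I}D_i$. When the propagators of $c$ are put on shell, we call $c$ a *cut* and its blocks *corners*. The length of $c$ is denoted by $|c|$.

Each cycle has a Gram matrix $G_{ij}=r_i\cdot r_j$ $(1\le i,j<s)$ and a kinematic matrix $\mathcal S_{ij}=(r_i-r_j)^2-m_{a_i}^2-m_{a_j}^2$ $(0\le i,j<s)$. A phase-space point is *non-exceptional* if the following conditions hold.

- **(K1)** $p_S^2\ne m_a^2$ for all $a$ and all $S$ with $2\le|S|\le n-2$.
- **(K2)** $\det G\neq0$ for all cycles of length 2 to 5, except the *light-like bubbles*, in which one block is a single massless leg.
- **(K3)** $\det\mathcal S\ne0$ for all cycles of length 4, 5 and 6.

A cut is *regular* if $s=1$ or $\det G\ne0$. On a regular cut, the equations $D_j=D_0$ fix the components of the loop momentum along the $r_j$. The remaining $5-s$ transverse components satisfy

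$$\ell_\perp^2=\mu^2+\sigma_c,\qquad \det\mathcal S=(-2)^s\,\sigma_c\det G . \tag{3}$$

To obtain the second equation, shift $q$ so that its fixed components vanish. Then $m_{a_j}^2-r_j^2=\sigma_c$ for all $j$, and $\mathcal S_{ij}=-2(\sigma_c+r_i\cdot r_j)$.

### 2.3 Algebraic Processing

The decomposition in this section is standard [6,8,21]. We derive it in the form we need, for arbitrary rank.

#### 2.3.1 Decomposition of the integrand

For a regular cut with $s\le4$, let $W_c$ be the span of the products $\mu^{2j}h(\ell_\perp)$ with $h$ a harmonic polynomial. Every polynomial in $\ell_\perp$ is uniquely a sum of terms $(\ell_\perp^2)^jh$. By (3), an element of $W_c$ is therefore determined by its values on the cut, with $\mu^2$ treated as a variable.

For a light-like bubble with momentum $p$, choose a null vector $\bar p$ with $p\cdot\bar p=1$. Let $\alpha=\ell\cdot\bar p$, and let $x_1,x_2$ be the components of $\ell$ along two orthonormal spacelike directions orthogonal to $p$ and $\bar p$. The cut conditions fix $\ell\cdot p$ and $\mu^2$ in terms of these three variables. We set $W_c=\mathbb C[\alpha,x_1,x_2]$.

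**Lemma 1.** *Let $f=P/(D_0\cdots D_{N-1})$ have the denominators of a cycle. Let $P$ be even in $\mu$ and of degree at most $N+\eta$ in $(q,\mu)$, where $\eta\ge0$. Then*

$$f=\sum_{|I|=5}\frac{\kappa_I}{D_I}+\sum_{1\le|I|\le4}\frac{\Delta_I}{D_I}+\text{polynomial}, \tag{4}$$

*with constants $\kappa_I$, and with $\Delta_I\in W_I$ of degree at most $|I|+\eta$.*

*Proof.* We use induction on $N$. Put $s=\min(N,5)$ and consider the first $s$ denominators.

In the regular case, the longitudinal components of $q$ are affine functions of the differences $D_i-D_0$. Moreover, $\ell_\perp^2-\mu^2-\sigma$ is a combination of the $D_i$ with coefficients of degree at most one. Substitute the longitudinal components, and use this combination to remove all factors $\ell_\perp^2$ or, if $s=5$, all factors $\mu^2$. The result is

$$P=\Delta+\sum_{i<s}D_iP_i,\qquad \deg\Delta\le\deg P,\qquad\deg P_i\le\deg P-1 ,$$

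where $\Delta\in W$ if $s\le4$, and $\Delta$ is constant if $s=5$. For a light-like bubble, the same form follows by eliminating $\mu^2$ with $D_0$ and then $\ell\cdot p$ with $D_1-D_0$. The induction hypothesis covers the terms $D_iP_i$.

For $N\ge6$ there remains a constant over $N$ denominators. Write $D_i=z+2q\cdot r_i+c_i$ with $z=q^2-\mu^2$ and $c_i=r_i^2-m_{a_i}^2$. Then $\mathcal S_{ij}=c_i+c_j-2r_i\cdot r_j$ is the Gram matrix of the vectors $(1,r_i,c_i)$ in a six-dimensional metric. By (K3), six denominators thus form a basis of the affine functions of $(q,z)$. Hence $1$ is a linear combination of them, and the induction hypothesis applies again. ∎

By (1), the lemma applies to every $f_g$ with $\eta=\rho n$.

#### 2.3.2 Elimination of the pentagons

Five denominators are affine coordinates on the space of $(q,z)$. Write $q=q_*+\sum_iD_iv_i$ and $z=z_*+\sum_iD_i\zeta_i$. The vector $v_i$ is transverse to the box obtained by omitting $D_i$. We call the transverse coordinate of that box $u_i$. With $\mu_*^2=q_*^2-z_*$ we find

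$$\mu^2-\mu_*^2=\sum_iD_i\,[\,v_i\cdot(q+q_*)-\zeta_i\,]=\sum_iD_i\,(\tau_i+\tilde\tau_iu_i), \tag{5}$$

where $\tau_i,\tilde\tau_i$ are constants. By (3) and (K3), $\mu_*^2\ne0$.

Equation (5) turns each pentagon term in (4) into box terms with numerators $\kappa_I(\tau_i+\tilde\tau_iu_i)/(\mu^2-\mu_*^2)$. The residues with at most three denominators do not change.

From now on, $\Delta_c$ is the sum of the resulting residues over all $(g,I)\to c$. For a box it has the form

$$\Delta_c=A_c(\mu^2)+u\,\tilde A_c(\mu^2),\qquad A_c(\mu^2)=\sum_{j\ge0}\gamma_{c,j}\,\mu^{2j}+\sum_{\text{pentagons}}\frac{\kappa\,\tau}{\mu^2-\mu_*^2}. \tag{6}$$

For a regular cut with $|c|\le3$, let $\gamma_{c,j}$ be the coefficient of $\mu^{2j}$ in the part of $\Delta_c$ with constant $h$.

We now integrate (4). Polynomials and non-constant harmonics give zero. Let $I_c$ be the scalar integral, and $I_c[\mu^{2j}]$ the integral with numerator $\mu^{2j}$. For a pentagon, $I[\mu^2]=O(\varepsilon)$ (Appendix A). Dividing (5) by the five denominators and integrating then shows that the scalar pentagon equals $-\sum_i\tau_iI_{\text{box }i}/\mu_*^2+O(\varepsilon)$. This is exactly its contribution to $A_c(0)$ in (6). Therefore

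$$\begin{aligned}2\mathcal A={}&\sum_{|c|=4}A_c(0)\,I_c+\sum_{\substack{|c|\le3\\ \text{regular}}}\gamma_{c,0}\,I_c+\sum_{\substack{|c|\le4\\ \text{regular}}}\ \sum_{j\ge1}\gamma_{c,j}\,I_c[\mu^{2j}]\\&+\sum_{\text{light-like}}\int\frac{d^dq}{i\pi^{d/2}}\frac{\Delta_c}{D_0D_1}+O(\varepsilon).\end{aligned} \tag{7}$$

The last two sums are evaluated in Appendix A. Boxes contribute to the third sum only for $j\ge2$.

### 2.4 Evaluation of the Cuts

#### 2.4.1 Corners

We need the cuts both at finite $\mu$ and at large $\mu$. To treat these together, put $\ell=k/\lambda$ and $\mu=\nu/\lambda$, and compute in a ring $\mathcal R$. There are two kinds of *run*.

- In a *finite run*, $\mathcal R=\mathbb C$, $\lambda=1$ and $\nu=\mu$. The value of $\mu$ is either zero or generic.
- In the *asymptotic run*, $\mathcal R=\mathbb C[\lambda]/(\lambda^{\rho n+1})$ and $\nu=1$. For $\rho=0$ this is complex arithmetic with $\lambda=0$.

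An element of $\mathcal R$ is a unit if its constant term is non-zero. Define

$$\hat N_B(k)=\lambda^{1+\rho|B|}N_B(k/\lambda,\nu/\lambda),\qquad E_a(k)=k^2-\nu^2-\lambda^2m_a^2,$$

$$d_S^{ab}(k)=2k\cdot p_S+\lambda\,(p_S^2+m_a^2-m_b^2).$$

By (1), $\hat N_B$ is a polynomial in $k$, $\lambda$ and $\nu$. On the mass shell $E_a=0$, the denominator reached after absorbing the legs $S$ equals $d_S^{ab}/\lambda$. For disjoint $S$ and $S'$ we have

$$E_b(k+\lambda p_S)=E_a(k)+\lambda d_S^{ab}(k),\qquad d^{ab'}_{S\cup S'}(k)=d_S^{ab}(k)+d_{S'}^{bb'}(k+\lambda p_S). \tag{8}$$

The tree at a corner $K$, with entering momentum $k$, is defined by

$$T_K^{ab}(k)=\hat N_K^{ab}(k)+\sum_{\emptyset\ne S\subsetneq K}\sum_{b'}\frac{T_S^{ab'}(k)\,\hat N^{b'b}_{K\setminus S}(k+\lambda p_S)}{d_S^{ab'}(k)} . \tag{9}$$

This *direct recursion* needs $O(3^{|K|})$ products for one value of $k$. Expanding it gives a sum over the ordered partitions of $K$. A term with $m$ denominators has a numerator of degree at most $m+\delta$ in $k$, where

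$$\delta=1+\rho n .$$

Let $C_c=\operatorname{str}[T_{K_1}\cdots T_{K_s}]$, with each factor evaluated at its own entering momentum. On the cut,

$$C_c=\lambda^{s+\rho n}\sum_{(g,I)\to c}D_I\,f_g . \tag{10}$$

In the asymptotic run, (10) holds as an identity of power series in $\lambda$, of which we keep the truncation.

Besides the cut conditions we use *auxiliary equations* $e\cdot k=w$ and $e'\cdot k=w'$. Here $e$ and $e'$ are fixed generic vectors. The constants $w$ and $w'$ each take $\delta+1$ fixed generic values, $w_j$ and $w'_j$.

**Lemma 2.** *Take the equations $d^{ab_i}_{S_i}=0$ for a chain $S_1\subset S_2\subset\cdots$ that defines a regular cut. Add at most one auxiliary equation of each kind.*

1. *If there are three equations in all, they define a line with non-null direction. The line meets $E_a=0$ in two points whose coordinates along it differ by a unit.*
2. *If there are four equations in all, they have a unique solution, and $E_a$ is a unit there. Hence each of the four affine forms is a unit at the points where the other three and $E_a$ vanish.*

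*Proof.* The normal vectors of the chain have a non-zero Gram determinant, and this remains true when generic vectors are added. The solutions are therefore $k_\parallel+k_\perp$ with $k_\parallel$ fixed. On them,

$$E_a=k_\perp^2-\beta,\qquad\beta=\nu^2+\lambda^2m_a^2-k_\parallel^2 .$$

Both statements follow if $\beta$ is a unit.

Suppose there is no auxiliary equation. In the asymptotic run, $\beta=1+O(\lambda^2)$. In a finite run, $\beta=\mu^2+\sigma_c$. This is non-zero for generic $\mu$, and also for $\mu=0$ by (3) and (K3).

If there is an auxiliary equation, the constant term of $\beta$ is a quadratic polynomial in the last auxiliary constant. Up to a sign, its leading coefficient is the ratio of the Gram determinants without and with the last vector. This ratio is non-zero, so $\beta$ is a unit for generic values. ∎

#### 2.4.2 Partial fractions on a conic

Fix a corner $K$ with $2\le|K|\le n-2$, and its masses $a,b$. A *conic* of this corner is a set

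$$Z:\quad E_a=d_K^{ab}=\phi=0 .$$

It is *physical* if $\phi=d^{ab''}_{K\cup K'}$, in which case it is a triple cut $(K,K',L)$. It is *auxiliary* if $\phi=e\cdot k-w_j$. A conic is allowed to be a pair of lines, as happens at $\mu=0$ for some massless triangles.

In the plane of $Z$, let $\xi_{S,b'}$ be an affine coordinate along the line $d_S^{ab'}=0$.

**Lemma 3.** *On $Z$,*

$$T_K^{ab}=\sum_{\emptyset\ne S\subsetneq K}\sum_{b'}\frac{R_{S,b'}}{d_S^{ab'}}+Q,\qquad\deg Q\le\delta . \tag{11}$$

*Here $R_{S,b'}$ is the affine function of $\xi_{S,b'}$ that takes the values*

$$T_S^{ab'}(k)\;T^{b'b}_{K\setminus S}(k+\lambda p_S) \tag{12}$$

*at the two points of $Z$ where $d_S^{ab'}=0$.*

*Proof.* Consider one term $P/(d_1\cdots d_m)$ of $T_K$, with $\deg P\le m+\delta$. We work in the plane of $Z$, modulo $E_a$.

In the coordinates $(d_1,\xi_1)$, the coefficient of $\xi_1^2$ in $E_a$ is a unit by Lemma 2(1). Polynomial division gives

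$$P\equiv R(\xi_1)+d_1P',\qquad\deg R\le1,\qquad\deg P'\le\deg P-1 .$$

If $m\ge2$, the denominators $d_1$ and $d_2$ belong to one chain. By Lemma 2(2) they are coordinates on the plane, and $E_a$ is a unit at their origin. Expanding $E_a$ about that point gives

$$1\equiv l_1d_1+l_2d_2,\qquad\deg l_i\le1 .$$

We show by induction on $m$ that the term equals $\sum_jR_j(\xi_j)/d_j+Q$, with $R_j$ affine and $\deg Q\le\delta$. For $m=0$ there is nothing to prove. For $m=1$ this is the first identity.

For $m\ge2$, the first identity produces two terms. The term $P'/(d_2\cdots d_m)$ is covered by the induction hypothesis. The second identity splits $R/(d_1\cdots d_m)$ into two terms with $m-1$ denominators. Their numerators have degree at most $2\le m-1+\delta$, so they are covered as well.

Now clear denominators and evaluate at the two points with $d_j=0$. The other $d_i$ are units there, so $R_j=P/\prod_{i\ne j}d_i$ at both points.

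Finally, sum over all terms. Those containing $d_S^{ab'}$ correspond to an ordered partition of $S$ followed by an ordered partition of $K\setminus S$. By (8), their sum at these points is (12). ∎

The proof compares only denominators within one term. Poles from different terms may coincide.

The polynomial $Q$ is fixed by $2\delta+2$ values of $T_K$. If $Z$ is physical, intersect it with the lines $e\cdot k=w_j$. If $Z$ is auxiliary, use the lines $e'\cdot k=w_j'$. Let $w$ label the lines and let $\xi$ be a coordinate along them. Modulo $E_a$,

$$Q=Q_0(w)+\xi\,Q_1(w),\qquad\deg Q_i\le\delta .$$

The two points on each line determine $Q_0$ and $Q_1$ on that line, and interpolation in $w$ gives the rest. By Lemma 2(2), all denominators of $T_K$ are units at these points.

Once (11) is known, one value of $T_K$ on $Z$ costs a sum of $O(2^{|K|})$ fractions. Many values can be obtained for much less per point.

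**Lemma 4.** *Let $Z$ be a physical conic. A sum of $M$ fractions of the type in (11) can be evaluated at $M'$ points of quadruple cuts $(K,K',L',L\setminus L')$ in $O\big((M+M')\log^2(M+M')\big)$ ring operations.*

*Proof.* By (K2), the plane of $Z$ has null coordinates $x_\pm$ in which $E_a=x_+x_--\beta$.

At each evaluation point, at least one of $x_\pm$ is a unit. Otherwise, after taking constant terms, the point would be the origin and $\beta$ would vanish. A non-null line through the origin meets $x_+x_-=0$ nowhere else, which contradicts Lemma 2(1).

Consider the points at which $x_+$ is a unit; the others are treated by exchanging $x_+$ and $x_-$. Substitute $x_-=\beta/x_+$, and multiply each numerator and denominator by $x_+$. Every fraction becomes a ratio of polynomials of degree at most two in $x_+$.

We use two classical facts [18]. Over a commutative $\mathbb C$-algebra, polynomials of degree below $M$ can be multiplied in $O(M\log M)$ ring operations. Such a polynomial can be evaluated at $M$ points in $O(M\log^2M)$ ring operations, dividing only by monic polynomials.

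Add the fractions pairwise along a balanced binary tree, without cancelling common factors. This gives a single numerator and a single denominator, each of degree at most $2M$. Evaluate both at all points and divide. The values of the denominator are units by Lemma 2(2). ∎

#### 2.4.3 Recursion in the size of the corner

For $|K|=1$, the tree $T_K=\hat N_K$ is an explicit polynomial. We process the other corners in order of increasing $|K|$, for all choices of masses. The costs below omit factors polynomial in $\delta$ and the cost $O(n)$ of signs and indexing.

**Step A: auxiliary conics.** For each $w_j$, construct (11) on the auxiliary conic of $K$.

The points needed in (12) lie on the triple cut $(S,K\setminus S,K^c)$, where $K^c$ is the complement of $K$. Step B has already provided (11) for the smaller corners $S$ and $K\setminus S$ on this cut. Summing these representations directly costs $O(2^{|S|}+2^{|K\setminus S|})$, and the sum over all $S$ is $O(3^{|K|})$. The values that fix $Q$ are computed from (9), also at cost $O(3^{|K|})$.

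**Step B: physical conics.** For each triple cut $(K,K',L)$, construct (11) for the corner $K$.

The points needed in (12) are those of the quadruple cut $(S,K\setminus S,K',L)$. Step C has already stored both factors there. The points that fix $Q$ satisfy $e\cdot k=w_j$, so they lie on the auxiliary conics of $K$. Step A therefore gives $T_K$ at these points. The cost is $O(2^{|K|})$ per triple cut.

**Step C: quadruple cuts.** For each triple cut $(K,K',L)$, evaluate (11) at both points of every quadruple cut $(K,K',L',L\setminus L')$, and store the values.

There are $O(2^{|K|})$ fractions and $O(2^{|L|})$ points. Applying Lemma 4 to each matrix entry costs $O\big(n^2(2^{|K|}+2^{|L|})\big)$, including indexing. Every corner of every quadruple cut is reached, because the two corners opposite to and preceding it can be merged into $L$.

Each step uses only smaller corners or earlier steps for the same corner. The total cost is governed by the sums

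$$\sum_K3^{|K|}\le(3+1)^n,\qquad\sum_{(K,K',L)}2^{|K|}=\sum_{(K,K',L)}2^{|L|}\le(2+1+1)^n . \tag{13}$$

An operation in $\mathcal R$, including the inverse or square root of a unit, costs $O(\delta^2)$ operations in $\mathbb C$. We have proved the following.

**Proposition 1.** *One run takes $O(n^24^n)\,\delta^{O(1)}$ operations. It yields (11) for every corner of every triple cut, and the value of every corner at both points of every quadruple cut.*

### 2.5 Reduction Strategy

It remains to determine the coefficients in (7). Take the decomposition of Section 2.3 at a fixed $\mu^2$, different from all $\mu_*^2$. Multiply it by $D_I$, go to the cut, and sum over $(g,I)\to c$. With (10) this gives

$$\Delta_c=C_c-\sum_{|c|<|c'|\le4}\ \sum_{I:\,(c',I)\to c}\frac{\Delta_{c'}}{D_{c'\setminus I}}\qquad\text{on the cut }c . \tag{14}$$

The loop momenta of $c$ and $c'$ are identified through their common propagators.

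*Boxes.* For $|c|=4$ there is no subtraction. The two points of the cut have opposite, non-zero values of $u$. A finite run thus gives $A_c(\mu^2)$ and $\tilde A_c(\mu^2)$ from the sum and difference of the two values of $C_c$. The run with $\mu=0$ gives the box coefficients $A_c(0)$.

*Rational terms from boxes.* In the asymptotic run, the average of the two values of $C_c$ is

$$\lambda^{4+\rho n}A_c(\lambda^{-2})\pmod{\lambda^{\rho n+1}} .$$

By (6), the coefficient of $\lambda^{4+\rho n-2j}$ is $\gamma_{c,j}$ for every $j\ge2$. The pentagon terms first appear at order $\lambda^{6+\rho n}$ and drop out.

*Triangles, bubbles and tadpoles.* By Lemma 1, these residues have degree at most $t=3+\rho n$. On such a cut, choose a coordinate $u$ along a non-null transverse direction, taking $u=x_1$ for a light-like bubble. Complete it by orthogonal coordinates $y_1,\dots,y_{4-|c|}$, or by $\alpha$ and $x_2$ in the light-like case.

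On the cut, $u^2$ equals $\pm\mu^2$ plus a polynomial of degree at most two in $y$. The residue therefore restricts to

$$F_0(\mu^2,y)+uF_1(\mu^2,y),$$

where the $F_i$ have degree at most $\lfloor t/2\rfloor$ in $\mu^2$ and at most $t$ in each $y_i$. It is determined by its values, for both signs of $u$, on a product grid of generic values of $\mu^2$ and $y$. By (K2), no uncut denominator vanishes identically on the cut, so a generic grid avoids all poles.

We make one finite run for each of the $\lfloor t/2\rfloor+1$ values of $\mu^2$. We then apply (14) to triangles, bubbles and tadpoles, in this order. Up to factors polynomial in $t$, and $O(n)$ for signs and indexing, the costs are as follows.

- On triple cuts, $C_c$ is obtained from (11). By (13) the total is $O(4^n)$.
- On double cuts, $C_c$ is obtained from (9). The total is $O(\sum_K3^{|K|})=O(4^n)$.
- On single cuts, (9) costs $O(3^n)$.
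- There are $O(4^n)$ cuts $c'$, each with at most 14 proper non-empty subsets $I$. All subtractions together therefore cost $O(4^n)$.

Interpolation, conversion to the basis of $W_c$, and the integrals of Appendix A cost a polynomial in $t$ for each cut.

For $\rho=0$ we have $\delta=1$ and $t=3$. Four runs suffice: $\mu=0$, two generic values of $\mu$, and the asymptotic run. For general $\rho$ we have $\delta,t=O(n)$, and all exponents of $\delta$ and $t$ above are absolute constants. Together with Proposition 1, this proves Theorem 1. ∎

### 2.6 Conventions of the Amplitudes

*Rational terms of type $R_2$.* In a renormalisable theory, the segments can be built from the four-dimensional Feynman rules. The remaining part of the numerator gives the term $R_2$. This is a sum of tree diagrams with exactly one insertion from a finite, process-independent list of vertices [17,22]. Ultraviolet counterterms have the same structure. Both are obtained from the current recursion in $O(n3^n)$ operations, so the bound of Theorem 1 covers the complete renormalised amplitude.

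Alternatively, the $\mu$-dependence allowed in the segments accommodates numerators embedded in a higher integer dimension [8]. In a non-renormalisable model, the $(d-4)$-dimensional part of the numerator must be supplied in one of these two forms.

*Sums over states.* Theorem 1, like the count in [9], refers to one assignment of external states. All internal colours and spins are summed exactly. External states can be sampled as in [9]. An exact sum multiplies the cost by the number of assignments.

## 3 Requirements

*Kinematics.* Conditions (K1)–(K3) fail only on a set of measure zero. Each asks that a polynomial in the momenta be non-zero. At high energy, its leading term is the same polynomial with all masses set to zero. The physical massless configurations are Zariski dense in the complex ones, so one complex massless example suffices for each condition.

For cycles of length $s\ge4$, give a non-zero momentum to only one leg in each block. For a box, $\det G\propto s_{12}s_{23}s_{13}$ and $\det\mathcal S=s_{12}^2s_{23}^2$. For a pentagon, $\det G$ is generically non-zero and $\det\mathcal S=2s_{12}s_{23}s_{34}s_{45}s_{51}$. Condition (K1), and (K2) for shorter cycles, follow by pinching a box; for a single massive leg, (K2) is trivial.

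For a hexagon, take generic $r_0,\dots,r_4$ with null consecutive differences. They lie on a unique quadric of the form $r^2+(\text{affine function})=0$. By the proof of Lemma 1, $\det\mathcal S=0$ means that $r_5$ lies on this quadric too. The point $r_5$ ranges over the surface $(r-r_0)^2=(r-r_4)^2=0$. A quadric of the given form that contains this surface must be

$$(1-\chi)(r-r_0)^2+\chi(r-r_4)^2=0$$

for some $\chi$. Since $(r_4-r_0)^2\ne0$, it cannot contain both $r_0$ and $r_4$. Hence $\det\mathcal S$ is not identically zero.

*Memory and precision.* For $\rho=0$ the algorithm stores $O(4^n)$ numbers. The bounds count exact operations and say nothing about rounding errors. Small Gram determinants will need the same care as in other on-shell methods, and fast multipoint evaluation can be ill-conditioned in floating-point arithmetic. If Lemma 4 is replaced by direct summation, Step C costs $\sum2^{|K|+|L|}\le5^n$, which is still below the previous bounds.

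## 4 Sample Calculations and Benchmarks

The comparisons in this section are operation counts. We have not determined the multiplicity at which an implementation would overtake existing programs.

### 4.1 Amplitudes with full colour dependence

If each corner is computed separately by a current recursion, the cuts with $s$ propagators cost

$$\sum_{(K_1,\dots,K_s)}3^{|K_1|}=\Theta\big((s+2)^n\big).$$

This is $7^n$ for the $d$-dimensional method of [9], and $6^n$ if only cuts with at most four propagators are used. Even with trees available at unit cost, listing the pentagon coefficients would take $\Theta(5^n)$ steps.

| Method ($\rho=0$) | Full colour | One ordering |
|---|---|---|
| One set of denominators at a time | at least $(n-1)!/2$ | |
| Unitarity, cut by cut [9,11,12] | $7^n$ | $n^7$ to $n^9$ |
| This work, direct sums in Step C | $5^n$ | $n^5$ |
| **This work** | $n^2\,4^n$ | $n^4\log^2n$ |
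| Number of box coefficients | $4^n$ | $n^4$ |

### 4.2 Colour-ordered amplitudes

In a primitive amplitude, all blocks are intervals in a fixed cyclic order.

**Theorem 2.** *For $\rho=0$, a primitive one-loop amplitude with given helicities can be reduced at a non-exceptional point, including its rational term, in $O(n^4\log^2n)$ operations.*

*Proof.* Section 2 uses no property of the segments except the degree bound (1) and the evenness of the supertrace. It therefore applies to colour-ordered segments. Every sum over $S\subsetneq K$ becomes a sum over initial subintervals, and a single cut is also labelled by its position. Signs and indexing cost $O(1)$.

The currents and segments cost $O(n^3)$, and one direct recursion (9) costs $O(n^2)$. Step A costs $O(n^2)$ for each of $O(n^2)$ corners. For each of the $O(n^3)$ triple cuts, Step B costs $O(n)$ and Step C costs $O(n\log^2n)$.

In Section 2.5, the triple cuts cost $O(n^3\cdot n)$, the double cuts $O(n^2\cdot n^2)$ and the single cuts $O(n\cdot n^2)$. The subtractions cost $O(n^4)$. ∎

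### 4.3 A scalar model and the lower bound

**Proposition 2.** *There is a renormalisable theory whose $n$-point amplitude has at least $(4^n-4\cdot3^n+6\cdot2^n-4)/24$ non-zero box coefficients at generic points. Its ordered version has at least $\binom n4$.*

*Proof.* Take two massive real scalars with interactions $g\varphi^3$ and $y\varphi X^2$. Let all external particles be $\varphi$, with mass $m$. Consider a box with $X$ propagators and corners $K_1,\dots,K_4$. Its coefficient is a polynomial in $y$, whose lowest term is a non-zero constant times $y^4J_{K_1}J_{K_2}J_{K_3}J_{K_4}$.

The current $J_K$ depends only on the momenta in $K$. These are unconstrained by momentum conservation, since at least three legs lie outside $K$. Set them all equal to the same on-shell vector. Every denominator in $J_K$ is then $(|S|^2-1)m^2>0$, and all its diagrams have the same phase. Thus no $J_K$ vanishes identically, and the product is generically non-zero.

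Each partition of the legs into four blocks therefore gives a non-zero coefficient. The two expressions in the statement count the partitions into four subsets and into four cyclic intervals. ∎

A general algorithm that lists the box coefficients must therefore take $\Omega(4^n)$ steps, or $\Omega(n^4)$ in the ordered case. Theorems 1 and 2 meet these bounds up to the factors $n^2$ and $\log^2n$. The lower bound does not apply to methods that avoid the scalar integral basis, such as direct numerical integration.

### 4.4 Photon scattering through a scalar loop

The asymptotic run can be done by hand for $n$ photons coupled to a charged scalar. At $\lambda=0$ the seagull vertex drops out. Up to the charge, $\hat N_{\{i\}}=2k\cdot\epsilon_i$, and $d_S=\sum_{i\in S}\omega_i$ with $\omega_i=2k\cdot p_i$. The eikonal identity sums (9) to

$$T_K=\Big(\sum_{i\in K}\omega_i\Big)\prod_{i\in K}\frac{2k\cdot\epsilon_i}{\omega_i}.$$

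For $|K|\ge2$ this vanishes on the cut $d_K=0$. In (11), the poles for $S$ and $K\setminus S$ coincide and cancel, a situation that Lemmas 3 and 4 allow.

For $n\ge5$ every box has a corner with at least two legs. All $\gamma_{c,2}$ therefore vanish, and the boxes give no rational term. This agrees with the known absence of rational terms in multi-photon amplitudes beyond four points [23].

## 5 Conclusions

We have shown that a one-loop amplitude can be reduced at nearly the cost of writing down its box coefficients. For renormalisable theories the cost is $O(n^24^n)$ with full colour dependence and $O(n^4\log^2n)$ for a fixed ordering. The algorithm allows massive and unstable internal particles, any number of external fermions, and light-like bubbles. Higher-rank numerators, as produced by any number of insertions of effective operators, change only the polynomial factor.

The gain has two sources. One partial-fraction representation on a triple cut supplies a tree on many quadruple cuts at once. One additional run at infinite internal mass removes the need for pentagon coefficients.

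The input consists of Feynman rules and the output of coefficients of standard scalar integrals, so the method fits the interfaces of existing generators. An implementation, and a study of its floating-point stability, remain to be done.

## Appendix A Explicit reduction of the rational terms

For a cut with $s$ propagators and $j\ge1$, Feynman parameters give

$$I_c[\mu^{2j}]=(-1)^s\,\frac{\Gamma(j-\varepsilon)}{\Gamma(-\varepsilon)}\,\Gamma(\varepsilon-h)\int_\Sigma F^{\,h-\varepsilon},\qquad h=j+2-s .$$

Here $F=-\tfrac12\sum_{i,l}z_i\mathcal S_{il}z_l$, and $\Sigma$ is the simplex $z_i\ge0$, $\sum_iz_i=1$. The parameter integral belongs to a scalar integral in $d+2j$ dimensions, which has no infrared pole. Since $\Gamma(j-\varepsilon)/\Gamma(-\varepsilon)=-\varepsilon\,(j-1)!+O(\varepsilon^2)$, the result is $O(\varepsilon)$ for $h<0$. For $h\ge0$,

$$I_c[\mu^{2j}]=(-1)^{j+1}\frac{(j-1)!}{h!}\int_\Sigma F^{\,h}+O(\varepsilon).$$

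This is the integral of a polynomial in at most four variables over a simplex, and its cost is polynomial in $h$. It reproduces the values listed in [1]:

$$I_4[\mu^4]=-\tfrac16,\qquad I_3[\mu^2]=\tfrac12,\qquad I_2[\mu^2]=-\tfrac16(\mathcal S_{00}+\mathcal S_{01}+\mathcal S_{11}).$$

For a light-like bubble, let $\ell$ and $\ell+p$ be the momenta of the propagators with masses $m_0$ and $m_1$. Combine the denominators and shift $\ell\to\ell-zp$. Since $\bar p$ is null and orthogonal to the directions of $x_1$ and $x_2$, the variable $\alpha$ can be replaced by $-z$. Odd powers of $x_1$ or $x_2$ integrate to zero, and

$$\int\frac{d^dq}{i\pi^{d/2}}\,\frac{\alpha^r x_1^{2i}x_2^{2j}}{D_0D_1}=\Big(\tfrac12\Big)_i\Big(\tfrac12\Big)_j\,\Gamma(\varepsilon-i-j)\int_0^1dz\,(-z)^r\big[(1-z)m_0^2+zm_1^2\big]^{i+j-\varepsilon},$$

where $(\cdot)_i$ is the Pochhammer symbol. The remaining integral is elementary. It gives multiples of the two scalar tadpoles plus a rational term, and it vanishes if both masses are zero.
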